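# An edge qubit of unlimited lifetime in hot matter, without disorder or fine tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological edge spin of a disordered cluster chain is believed to stay coherent at infinite temperature because the bulk is many-body localized. For bounded disorder densities, existing proofs of localization assume a level statistics bound that remains open. Here we prove that a deterministic modulation of the bulk couplings, of bounded strength and speed, can take the place of disorder. The edge spin, which is not driven, survives for a time exponential in the length of the chain, and forever in the semi-infinite chain. A single schedule works for every initial state and every weak symmetric finite-range perturbation. The perturbation may include miscalibration and many-body crosstalk in all of the pulses, so that no operation is assumed to be exact. A dressed edge qubit revives with an error that tends to zero. With edge fields added, it can be rotated to any accuracy, even when the symmetry is broken.

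## I. Introduction

A spin attached to a hot interacting system normally loses its phase within a few interaction times. Bahri, Vosk, Altman and Vishwanath [1] identified an exception: the edge of a strongly disordered cluster chain with $Z_2\times Z_2$ symmetry. Using quasi-local integrals of motion and numerics on up to eleven spins, they argued that the coherence time grows exponentially with the length $L$, and that a spin echo undoes most of the dephasing caused by an edge field.

This picture rests on many-body localization, whose proofs assume limited level attraction [2–4]. Without that assumption, localization is known for heavy-tailed weak links, whose density diverges at zero coupling [4], and otherwise with a probability exponentially small in $L$ [5].

Other mechanisms have other limitations. Prethermal edge qubits tolerate generic perturbations, but their guaranteed lifetime stops growing with $L$ [6,7]. Exact strong zero modes need integrability or a special algebra of interactions [8,9]. Recursive and quasiperiodic drives protect edge modes for long but finite times [10–12].

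Quantum control offers a further route. Eulerian decoupling, concatenated gates and composite pulses cancel errors order by order [13–16], and unknown unitaries can be refocused with perfect pulses [17]. To our knowledge, these methods have not been shown to converge on an infinite interacting chain in which every pulse is faulty.

Here we prove such convergence and obtain an edge qubit of infinite lifetime, with no hypothesis on spectra. The couplings are bounded and of finite range, and the result holds for *all* perturbations in a ball of fixed radius. The price is site-resolved time dependence in the bulk. We do not settle the static random model of Ref. [1].

## II. Model

Consider spins on sites $1,\dots,L$, with $L=\infty$ allowed, and let $K_j=Z_{j-1}X_jZ_{j+1}$. A Pauli string is *symmetric* if it has an even number of factors $Y$ or $Z$ on each of the two sublattices. The left edge spin is

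$$\Sigma^x=X_1Z_2,\qquad \Sigma^y=Y_1Z_2,\qquad \Sigma^z=Z_1 .$$

We modulate the stabilizers and the bulk transverse fields. These *controls* form the set

$$\mathcal C=\{K_j:2\le j\le L-1\}\cup\{X_j:3\le j\le L-2\},$$

and each of them commutes with $\Sigma^\alpha$. The Hamiltonian is

$$H(t)=\sum_{c\in\mathcal C}u_c(t)\,c+\sum_{P,f}v_{P,f}\,f(u(t))\,P,\qquad |u_c|\le1,\quad |v_{P,f}|\le\varepsilon. \tag{1}$$

Fix a range $R$. In Eq. (1), $P$ runs over non-identity symmetric strings supported on at most $R$ consecutive sites. The function $f$ runs over monomials of degree at most $R$ in the amplitudes of the controls within distance $R$ of $P$. The real numbers $v_{P,f}$ are unknown and constant in time.

The terms with $f=1$ form an arbitrary static symmetric chain. For $R\ge3$ they include the model $\sum_j(\lambda_jK_j+h_jX_j+V_jX_jX_{j+1})$ of Ref. [1] with bounded couplings, random or not. Thus $\varepsilon$ measures the couplings in units of the drive.

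The terms with $f\ne1$ describe miscalibration, crosstalk and nonlinear response. Switching on $K_j$ may also switch on any other weak symmetric operator nearby, including one that acts on the edge spin.

## III. Results

### A. Idealized pulses

The topological input is that a short symmetric error cannot reach the edge spin without being visible to the bulk controls.

**Lemma 1.** *A non-identity symmetric string supported on fewer than $L-4$ consecutive sites anticommutes with some control.*

*Proof.* Let $x_j,z_j\in\mathbb F_2$ be the exponents of $X_j,Z_j$ in a string of this length that commutes with $\mathcal C$. The fields force $z_j=0$ for $3\le j\le L-2$. The stabilizers force $z_j=x_{j-1}+x_{j+1}$ for $2\le j\le L-1$. Hence $x_j$ is constant on each sublattice of $[2,L-1]$, and the bound on the length makes both constants zero. Unless it is the identity, the string is then one of the $\Sigma^\alpha$ or a mirror image at the right end. None of these is symmetric. ∎

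Give each control $c$ an anticommuting partner $\bar c\in\mathcal C$, pairing stabilizers with adjacent fields. Four pulses of total duration $T_1=3\pi/2$ produce a rotation by any angle:

$$e^{-i\frac\pi4\bar c}\;e^{-i\frac\pi2(c\cos\theta+\bar c\sin\theta)}\;e^{-i\frac\pi2c}\;e^{i\frac\pi4\bar c}=-e^{-i\theta c}. \tag{2}$$

We use this form because the control amplitudes, and therefore the errors, are *periodic and analytic* in $\theta$. All our schedules are concatenations of such pulses.

### B. Effect of interactions and control errors

Write $O(t)$ for the Heisenberg evolution under Eq. (1).

**Theorem 1.** *For each $R$ there are constants $\varepsilon_0,C>0$ with the following property. For every $6\le L\le\infty$ there is a piecewise constant schedule $u(t)$, depending only on $R$ and $L$ and switching at intervals of at least $\pi/4$, such that*

$$\|\Sigma^\alpha(t)-\Sigma^\alpha\|\le C\varepsilon\qquad\text{for }0\le t\le e^{L/80} \tag{3}$$

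*for all $\alpha$, all $\varepsilon\le\varepsilon_0$ and all $|v_{P,f}|\le\varepsilon$. For $L=\infty$ the bound holds at all times.*

The estimate is in operator norm. It therefore covers every initial state, including an edge qubit entangled with an outside reference.

The proof, given in the Supplementary Material, builds better rotations out of worse ones. Each step uses three ingredients.

First, cycling through a group of $2^m$ layers of $\pi$ pulses cancels every error string that anticommutes with the group [13,18]. A fraction $2^{-m}$ of the strings escapes, and these are amplified by the length of the sequence, roughly $4^m$. We measure errors by the sum of the *fourth roots* of their coefficients, in the spirit of the fractional moment method [19]. The net factor is then about $2^{-m/2}$, provided a fresh group is chosen at each step.

Second, the errors of the pulses themselves must be reduced. Averaging them over the group would help, as in the correction of approximate representations [20]. However, a pulse sequence can only add errors with integer weights. We obtain the required fractional weights from differences between rotations at nearby angles. This is where the periodicity of Eq. (2) enters.

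Third, one part of the error cannot be cancelled, because it is a change of basis. We absorb it into a quasi-local dressing, as in prethermal normal forms [21]. Here the sequence of dressings converges.

### C. Revivals and coherent manipulation

The $O(\varepsilon)$ loss in Eq. (3) does not accumulate, and for the dressed qubit it can be made as small as desired.

**Theorem 2.** *Let $L=\infty$ in Theorem 1. There are times $T_k\to\infty$, independent of $v$, and quasi-local operators $\tilde\Sigma^\alpha$ obeying the Pauli algebra, with $\|\tilde\Sigma^\alpha-\Sigma^\alpha\|\le C\varepsilon$, such that*

$$\|\tilde\Sigma^\alpha(nT_k)-\tilde\Sigma^\alpha\|\le C\varepsilon\,T_k^{-1/50}\qquad\text{for all }k,n\ge1. \tag{4}$$

Revivals of any prescribed quality thus recur at regular intervals forever.

To manipulate the qubit we add two edge fields, which are as faulty as the other controls.

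**Theorem 3.** *Let $L=\infty$, add $\Sigma^x$ and $\Sigma^z$ to $\mathcal C$, and allow non-symmetric strings $P$ in Eq. (1). There are $\varepsilon_0,C>0$ depending only on $R$ such that, for $\varepsilon\le\varepsilon_0$, there is a dressed qubit $\tilde\Sigma^\alpha$ within $C\varepsilon$ of $\Sigma^\alpha$ with the following property. For every $k$, every angle $\theta$ and $\alpha\in\{x,z\}$, some schedule of duration $T_k$, independent of $v$, gives*

$$\big\|\tilde\Sigma^\beta(T_k)-e^{i\theta\tilde\Sigma^\alpha}\tilde\Sigma^\beta e^{-i\theta\tilde\Sigma^\alpha}\big\|\le C\varepsilon\,T_k^{-1/50},\qquad\beta=x,y,z. \tag{5}$$

The echo of Ref. [1] returns the edge spin to its starting point with a fixed loss caused by the edge field. Equation (5) gives arbitrary single-qubit gates with a vanishing error, all acting on the same dressed qubit. As in Ref. [1], preparation and readout through the bare operators still carry the dressing error, here at most $O(\varepsilon)$.

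## IV. Conclusions

We have proved that an undriven topological edge qubit can remain coherent indefinitely next to an interacting bulk in an arbitrary state. The protection holds uniformly over all weak symmetric finite-range perturbations of the static Hamiltonian and of the pulses.

The result has limits. The errors must be systematic, so fluctuating noise and external baths are excluded. The schedule is shown to exist rather than written down. Our threshold and exponents are not optimized and are far from experimental values. It would be interesting to know whether spatially uniform pulses suffice, and whether the construction extends to the boundaries of higher-dimensional phases.

---

# Supplementary Material

We now prove Theorems 1–3. Unitaries are identified up to phases. Unless stated otherwise, $C$ is an absolute constant in Sections A–C.

For $L=\infty$ we first set all but finitely many $v_{P,f}$ to zero. All error sums are then finite, and infinite layers of ideal pulses enter only by conjugating local operators. Our estimates do not depend on this cutoff, and each coefficient supported in an interval will depend only on the errors located in that interval. The cutoff can therefore be removed, because bounded, exponentially decaying, time-dependent interactions generate dynamics that converges in norm on local operators [22].

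## A. Error profiles

### Parameters

Let $k_0$ be a large absolute constant. At level $k\ge1$ put $\kappa=\kappa_k=k+k_0$ and

$$q=\kappa^{30},\qquad N=\min(\kappa^3,\lfloor L/2\rfloor),\qquad \delta=\kappa^{-2}+\frac{200\ln\kappa}{L}.$$

Let $p$ and $2^m$ be the smallest powers of two with $p\ge2\kappa^3$ and $2^m\ge\kappa^{60}$. Set $\mu_1=1$ and $\mu_{k+1}=\mu_k-2\delta_k$. We construct level $k+1$ as long as $\mu_{k+1}\ge1/2$.

We assume $L\ge L_0=1600\ln(k_0+1)$, so that level 2 exists. For $L<L_0$ the times in Eq. (3) are bounded, and the schedule $u=0$ proves Theorem 1.

### Letters

Sort the controls into $2p$ *classes* according to their type ($K$ or $X$) and their position modulo $p$. Empty classes are allowed. Each class at level $k+1$ is contained in a class at level $k$.

A *letter* is a class $\mathcal D$ together with angles $\theta=(\theta_c)_{c\in\mathcal D}$. Its ideal action is

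$$g_\theta=\prod_{c\in\mathcal D}e^{-i\theta_cc}.$$

### Profiles

A *term* $\gamma=(I,P)$ is a finite interval $I$ together with a non-identity symmetric string $P$ supported in $I$. A *profile* is a nonnegative function $M$ on terms. Its size is

$$\|M\|_\mu=\sup_j\sum_{\gamma:\,j\in I}M(\gamma)^{1/4}e^{\mu|I|}.$$

This size is subadditive, and $\|bM\|_\mu=b^{1/4}\|M\|_\mu$. We say that $\sum_\gamma a_\gamma P$ is *bounded by $M$* if $|a_\gamma|\le M(\gamma)$ for all $\gamma$.

### Induction hypothesis

At level $k$, each letter is implemented by a schedule of duration $T_k$, with propagator $F_k(\theta)$. There is a unitary $\mathcal U_k$, common to all letters, such that

$$\mathcal U_k^\dagger F_k(\theta)\,\mathcal U_k=g_\theta\,\mathcal T e^{-i\int_0^1A(s;\theta)\,ds},\qquad A=\sum_\gamma a_\gamma(s;\theta)P. \tag{S1}$$

The coefficient $a_\gamma$ is real for real angles and depends only on those $\theta_c$ with $c$ supported in $I$. It is $2\pi$-periodic and holomorphic for $|\mathrm{Im}\,\theta_c|<\mu_k$. On this strip it is bounded by $M_k(\gamma)$.

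The profile $M_k$ and the schedules do not depend on $v$. We work at $\varepsilon=\varepsilon_0$ until Section D and write $x_k=\|M_k\|_{\mu_k}$.

At level 1 we apply Eq. (2) simultaneously to all members of the class and take $\mathcal U_1=1$. The pairs $(c,\bar c)$ have disjoint supports. In the interaction picture of the ideal pulses, each error $vf(u)P$ therefore stays within $R+4$ sites of $P$. Its coefficients are trigonometric polynomials of bounded degree in the nearby angles. Thus Eq. (S1) holds, with $x_1\le C_R\,\varepsilon_0^{1/4}$.

### Changes of frame

A *Pauli layer* is the product of any set of controls. A *frame* is a Pauli layer times one rotation $g_\phi$ on a single class, with $|\mathrm{Im}\,\phi_c|\le1$. For complex angles, $g_\phi^\dagger$ means $g_{-\phi}$. Let $I^+$ be $I$ extended by two sites on each side, within the chain. It contains every control whose support meets $I$.

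**Lemma 2.** *There is a positive linear map $M\mapsto M^\sharp$ such that, if $A$ is bounded by $M$, its conjugate by any frame is bounded by $M^\sharp$ after relabelling $I\to I^+$. For $\delta\le\mu\le1$,*

$$\|M^\sharp\|_{\mu-\delta}\le Cp\,\|M\|_\mu .$$

*Proof.* A Pauli layer only changes signs. A member $c$ of the class that anticommutes with $P$ turns it into a combination of $P$ and $Pc$, with coefficients of modulus at most $\cosh2<4$. At most $n=1+|I^+|/p$ members are involved, so there are at most $2^n$ resulting strings. They are symmetric and are not the identity.

Define $M^\sharp$ by assigning $4^nM(\gamma)$ to each resulting string and summing over terms and classes. In the size this costs a factor $2p\,(2\sqrt2)^n\le18p\,e^{2|I|/p}$, and $2/p\le\delta$. Enlarging the intervals costs at most a further factor $5e^4$. ∎

### Averaging in time

**Lemma 3.** *Let $A(s)$ be bounded by $M$, with $\|M\|_\mu\le\delta/10$ and $\delta\le\mu\le1$. Then*

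$$\mathcal Te^{-i\int_0^1A}=\mathcal Te^{-i\int_0^1(\bar A+r(s))\,ds},\qquad\bar A=\int_0^1A\,ds,$$

*where $r$ is bounded by a profile $Q[M]$ satisfying*

$$\|Q[M]\|_{\mu-\delta}\le25\,\|M\|_\mu^2/\delta .$$

*The profile $Q[M]$ is a sum of monomials in $M$ of degree at least two, with nonnegative coefficients. The remainder $r$ inherits the reality, periodicity, holomorphy and local angle dependence of $A$.*

*Proof.* Put $\beta_\gamma(s)=\int_0^s(a_\gamma-\bar a_\gamma)\,ds'$, so that $|\beta_\gamma|,|\dot\beta_\gamma|\le2M(\gamma)$. Fix an ordering of the terms and let

$$O(s)=\prod_\gamma e^{-i\beta_\gamma(s)P}.$$

Since $O(0)=O(1)=1$, we may replace $A$ by $O^{-1}AO-iO^{-1}\dot O=\bar A+r$. Here

$$r=(O^{-1}AO-A)-\sum_\gamma\dot\beta_\gamma\,(O_\gamma^{-1}PO_\gamma-P),$$

and $O_\gamma$ is the product of the factors to the right of $\gamma$.

Conjugation by one factor leaves a commuting string $P'$ unchanged. It maps an anticommuting string to

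$$P'+(\cos2\beta_\gamma-1)P'+i\sin2\beta_\gamma\,PP'.$$

Both new coefficients are at most $8M(\gamma)$ in modulus.

Expanding $r$ therefore gives a sum over an initial term, of weight at most $3M$, and a nonempty *set* of inserted terms, each with two options of weight at most $8M$. We sum over sets because the order of the factors is fixed. The intervals in a nonzero contribution form a connected family. We label the contribution by their union and define $Q[M]$ as the sum of these weights. This gives all the stated properties except the bound on the size.

For that bound, treat initial and inserted terms as different objects, with activities

$$z=(3M)^{1/4}e^{(\mu-\delta)|I|}\qquad\text{and}\qquad z=2(8M)^{1/4}e^{(\mu-\delta)|I|}.$$

Then

$$\sup_j\sum_{\gamma:\,j\in I}z(\gamma)\,e^{\delta|I|}\le\xi:=5\|M\|_\mu\le\delta/2 .$$

We use the usual tree estimate [23]. Let $G_d(\gamma)$ be the total activity of trees of overlapping objects with root $\gamma$ and depth at most $d$, omitting the activity of the root. Then $G_0=1$ and

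$$G_{d+1}(\gamma)\le\exp\sum_{\gamma':\,I'\cap I\ne\emptyset}z(\gamma')\,G_d(\gamma').$$

Induction gives $G_d(\gamma)\le e^{\xi|I|}$ for all $d$. Connected families with at least two members that cover a site $j$ therefore contribute at most

$$\sum_{\gamma:\,j\in I}z(\gamma)\big(e^{\xi|I|}-1\big)\le\xi\sum_{\gamma:\,j\in I}z(\gamma)\,|I|\,e^{\delta|I|/2}\le\xi^2/\delta .\qquad∎$$

## B. The concatenation step

Fix a level $k$ and drop its index. We view all propagators in the basis $\mathcal U_k$.

### Words

The *mean error* of a letter is $E(\theta)=\int_0^1A(s;\theta)\,ds$. A *word* $w$ is a sequence of letters, listed in the order of application. Its mean error is

$$E(w)=\sum_if_i^\dagger E_if_i,$$

where $E_i$ is the mean error of the $i$-th letter and $f_i$ is the ideal action of the preceding letters. A *loop* is a word whose ideal action is trivial.

Every Pauli layer $\rho$ is implemented by a word $[\rho]$ with one letter from each of the $2p$ classes and with angles $0$ or $\pi/2$.

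### The decoupling group

Call a term *short* if $|I|\le N$, and *long* otherwise. Given Pauli layers $\rho_1,\dots,\rho_m$, call a short term $(I,P)$ *undetected* if one of the following strings commutes with all the $\rho_i$:

- the string $P$ itself;
- a string $Pc$, where $c$ is a control that anticommutes with $P$.

Let $M^{\rm u}$ and $M^{\rm long}$ be the restrictions of $M$ to undetected and to long terms.

**Lemma 4.** *The layers can be chosen so that $\|M^{\rm u}\|_\mu\le60N^22^{-m}x$.*

*Proof.* Include each control in each $\rho_i$ independently with probability $1/2$. At most $2N+5$ strings are associated with a short term. Each is symmetric, is not the identity, and lies within $N+4<L-4$ sites. By Lemma 1, it commutes with all the $\rho_i$ with probability $2^{-m}$.

The sum defining $\|M^{\rm u}\|_\mu$ at a site $j$ therefore has mean at most $3N2^{-m}x$. By Markov's inequality, it exceeds the claimed bound with probability at most $1/(20N)$. This event involves only controls within distance $N+2$ of $j$. It is thus independent of all but at most $6N-1$ of the other such events.

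The Lovász local lemma [24] states that finitely many events can be avoided simultaneously if each has probability at most $p_0$, each is independent of all but $d$ others, and $e\,p_0(d+1)\le1$. Here $6e/20<1$. Compactness extends the conclusion to $L=\infty$. ∎

Let $G$ be the family of the $2^m$ products of the $\rho_i$, indexed by $\mathbb F_2^m$.

### Adding and subtracting errors

**Lemma 5.** *Given two lists of loops $w^+$ and $w^-$, there is a loop with mean error*

$$\sum E(w^+)-\sum E(w^-)+\sum_{\rho\in G}\rho^\dagger J\rho,\qquad J=\sum_{i=1}^mE([\rho_i])+\sum E(w^-).$$

*Proof.* This combines the constructions of Refs. [13,17]. Play all the loops $w^+$. Then follow an Euler circuit of the directed Cayley graph of $\mathbb F_2^m$, playing $[\rho_i]$ along each edge of type $i$. On first reaching each vertex other than the origin, play all the loops $w^-$. Every edge type is used once in each frame $\rho\in G$, and the loops $w^-$ are used in every frame except the identity. ∎

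If two words have the same ideal action, the difference of their mean errors is a difference of loop errors. Indeed, we can append to both the same word that undoes this action.

### The correction

Fix a class $\mathcal D$. Define $\theta^\rho$ by $\rho^\dagger g_\theta\rho=g_{\theta^\rho}$, so that $\theta^\rho_c=\pm\theta_c$. Set

$$\tau=\frac{2\pi}{2^mq^2},$$

and use the same symbol for the constant vector of angles on $\mathcal D$.

The words $([\rho],\theta^\rho)$ and $(\theta,[\rho])$ have the same ideal action. So do $([\rho],\tau^\rho,\theta^\rho)$ and $([\rho],(\theta+\tau)^\rho)$. Let $\Delta_\rho(\theta)$ and $\Gamma_\rho(\theta)$ be the corresponding differences of mean errors, first word minus second. Define

$$B=2^{-m}\sum_{\rho\in G}E([\rho]),\qquad \bar E(\theta)=2^{-m}\sum_{\rho\in G}\rho^\dagger E(\theta^\rho)\rho .$$

The operator $B$ is Hermitian and bounded by $2pM$. It depends on neither $\theta$ nor $\mathcal D$. From the definition of the mean error,

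$$\sum_\rho\Delta_\rho(\theta)=2^m\big[B-g_\theta^\dagger Bg_\theta+\bar E(\theta)-E(\theta)\big],$$

$$\sum_\rho\Gamma_\rho(\theta)=2^m\big[\bar E(\tau)+g_\tau^\dagger\bar E(\theta)g_\tau-\bar E(\theta+\tau)\big].$$

Let $\Theta_t$ be the operator that shifts all angles $\theta_c$ by $t$. Put

$$S=\sum_{l=0}^{q-1}l\,\Theta_{2\pi l/q},\qquad D=(\Theta_\tau-1)S,\qquad \Xi=D\sum_\rho\Delta_\rho+S\sum_\rho\Gamma_\rho .$$

Then $\Xi(\theta)$ is an *integer* combination of loop errors. Substituting the two sums, the terms $\pm2^mD\bar E$ cancel and we find

$$\Xi=-2^mD\Phi+\Omega+\text{const}, \tag{S2}$$

where

$$\Phi(\theta)=E(\theta)+g_\theta^\dagger Bg_\theta,\qquad \Omega=2^mS\big[g_\tau^\dagger\bar Eg_\tau-\bar E\big].$$

### The new letter

Use Lemma 5 to build a loop for the signed sum $\Xi(\theta)-\Xi(0)-E(0)$. Also place the letter $\theta=0$ at the head of the positive list and add it to the negative list. This leaves the signed sum unchanged.

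The schedule $F_{k+1}(\theta)$ is this loop followed by the letter $\theta$. Letters of the finer classes at level $k+1$ are obtained by setting the unused angles to zero.

The lists contain at most $7\cdot2^mq^2$ loops, each with at most $4p+3$ letters. The total number $b$ of letters is the same for all classes and angles. Thus $T_{k+1}=bT_k$, and for large $k_0$

$$2^mq^2\le b\le Cpq^24^m\le\kappa^{184}. \tag{S3}$$

Every prefix of the word acts ideally as a frame. Every angle that occurs on $\mathcal D$ is a real constant or a real constant plus $\pm\theta_c$.

### The new dressing

Set $\mathcal U_{k+1}=\mathcal U_ke^{iB}$. If the new word has propagator $g_\theta W$ in the old basis, then in the new basis it has propagator

$$g_\theta\,\big(g_\theta^\dagger e^{-iB}g_\theta\big)\,W\,e^{iB}.$$

The two extra factors add $g_\theta^\dagger Bg_\theta-B$ to the mean error.

Write $[\Psi]_0^\theta=\Psi(\theta)-\Psi(0)$. Note that $[E]_0^\theta+g_\theta^\dagger Bg_\theta-B=[\Phi]_0^\theta$. By Eq. (S2), the total mean error is therefore

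$$E'(\theta)=\big[(1-2^mD)\Phi\big]_0^\theta+\big[\Omega\big]_0^\theta+\sum_{\rho\in G}\rho^\dagger J\rho. \tag{S4}$$

## C. Contraction of the error

Split each of the two dressing factors into $2p$ equal pieces. The full error is then a time-ordered product of $b+4p\le2b$ pieces, each generated by an operator bounded by $M^\sharp$. Rescaled to unit time, it has a generator bounded by $2bM^\sharp$, with time average $E'$. Lemma 3 replaces this generator by $E'+r(s)$, where $r$ is bounded by $Q[2bM^\sharp]$.

It remains to bound $E'$. Equation (S4) is linear in the old errors, so we may treat each old interval $I$ separately and assign its contribution to $I^+$.

**Long terms.** Counting the pieces shows that these contribute at most $2b(M^{\rm long})^\sharp$.

**Short terms, last two parts of Eq. (S4).** Since $|I^+|\le N+4\le p$, at most one member $c$ of $\mathcal D$ lies in $I^+$. We claim that a detected term $(I,P)$ contributes nothing to these two parts.

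In $J$ it produces only the string $P$ and, if $c$ anticommutes with $P$, the string $Pc$. Both vanish on summation over $G$.

It can contribute to $\Omega$ only if $c$ anticommutes with $P$. In that case split its coefficient in $E(\theta)$ into even and odd functions of $\theta_c$. In $\bar E$, the even part is multiplied by the average over $G$ of the commutation sign of $P$. The odd part is multiplied by the same average for $Pc$. Both averages are zero.

Only undetected terms remain. By counting summands and using Eq. (S3), they contribute at most $Cb(M^{\rm u})^\sharp$.

**Short terms, first part of Eq. (S4).** Each coefficient of $\Phi$ depends on at most one angle $\theta_c$. It is periodic, holomorphic and bounded by $(2p+1)M^\sharp$ on the strip of half-width $\mu$.

Let $d_n$ be the factor by which $2^mD$ multiplies $e^{in\theta_c}$, and put $\varphi(y)=\int_0^1e^{iyt}dt$. For $z^q=1$ and $z\ne1$ we have $\sum_{l=0}^{q-1}lz^l=q/(z-1)$. Our choice of $\tau$ then gives

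$$d_n=\frac{\varphi(n\tau)}{\varphi(2\pi n/q)},\qquad0<|n|\le q/2 .$$

The denominator has modulus at least $2/\pi$, and $|\varphi'|\le1/2$. Hence $|1-d_n|\le5|n|/q$ in this range.

For $|n|>q/2$ we use the trivial bound $|d_n|\le2^m|n|\tau q^2/2=\pi|n|$. Together, these bounds give

$$|1-d_n|\le10n^2/q\qquad\text{for all }n\ne0.$$

The mode $n=0$ drops out of $[\,\cdot\,]_0^\theta$. The other Fourier coefficients of $\Phi$ are at most $(2p+1)M^\sharp e^{-\mu|n|}$. On the strip of half-width $\mu-\delta$, the first part of Eq. (S4) is therefore bounded by

$$\frac{Cp}{q}\sum_nn^2e^{-\delta|n|}\,M^\sharp\le\frac{C'p}{q\delta^3}\,M^\sharp .$$

**The new profile.** We have verified the induction hypothesis at level $k+1$, with

$$M_{k+1}=\frac{Cp}{q\delta^3}M^\sharp+Cb\,(M^{\rm u}+M^{\rm long})^\sharp+Q[2bM^\sharp]. \tag{S5}$$

Now apply Lemmas 2–4, together with $\|M^{\rm long}\|_{\mu-\delta}\le e^{-\delta N}x_k$. This gives

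$$x_{k+1}\le Cp\Big[\Big(\frac{p}{q\delta^3}\Big)^{1/4}+b^{1/4}\big(N^22^{-m}+e^{-\delta N}\big)\Big]x_k+\frac{Cp^2b^{1/2}}{\delta}\,x_k^2 .$$

Our parameters satisfy $p\le4\kappa^3$, $\delta\ge\kappa^{-2}$ and $b^{1/4}\le\kappa^{46}$. Moreover, $\delta N\ge\min(\kappa,66\ln\kappa)$, which equals $66\ln\kappa$ for large $k_0$. Thus

$$x_{k+1}\le C\big(\kappa^{-9/4}+\kappa^{-5}+\kappa^{-17}+\kappa^{100}x_k\big)\,x_k .$$

Suppose that $x_k\le\kappa^{-102}$. Then $\|2bM^\sharp\|_{\mu-\delta}\le C\kappa^{-53}\le\delta/10$, so the use of Lemma 3 is justified. For large $k_0$ we obtain

$$x_{k+1}\le x_k/\kappa_k\le\kappa_{k+1}^{-102}. \tag{S6}$$

Finally, choose $\varepsilon_0(R)$ so small that $x_1\le\kappa_1^{-102}$. Equation (S6) then holds at every step.

## D. Lifetime, revivals and gates

Constants may now depend on $R$.

Keep the layers $\rho_i$ chosen for $\varepsilon_0$. The right side of Eq. (S5) is a sum of monomials in $M$ of degree at least one, with nonnegative coefficients. For $\varepsilon\le\varepsilon_0$, the errors at level $k$ are therefore bounded by $(\varepsilon/\varepsilon_0)M_k$. By Eq. (S6),

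$$\eta_k:=\frac{\varepsilon}{\varepsilon_0}\,x_k^4\le C\varepsilon\prod_{l<k}\kappa_l^{-4}. \tag{S7}$$

The absolute values of the error coefficients covering any one site sum to at most $\eta_k$.

### The dressed qubit

Let $W$ be the time-ordered factor in Eq. (S1), and let $O$ be an operator of norm one on sites 1 and 2. Duhamel's formula gives

$$\|[W,O]\|\le4\eta_k,\qquad\|[e^{iB_k},O]\|\le8p_k\eta_k. \tag{S8}$$

Put $\Sigma_k^\alpha=\mathcal U_k\Sigma^\alpha\mathcal U_k^\dagger$. Then $\|\Sigma^\alpha_{k+1}-\Sigma^\alpha_k\|\le8p_k\eta_k$.

For $L=\infty$, all levels exist, since $\sum_k\delta_k\le1/k_0$. We let $\tilde\Sigma^\alpha$ be the norm limit of $\Sigma_k^\alpha$. For finite $L$, we let it be $\Sigma^\alpha_{k_*}$, where $k_*$ is the last level. In both cases the $\tilde\Sigma^\alpha$ obey the Pauli algebra, and

$$\|\tilde\Sigma^\alpha-\Sigma_k^\alpha\|\le Cp_k\eta_k. \tag{S9}$$

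Taking $k=1$ gives $\|\tilde\Sigma^\alpha-\Sigma^\alpha\|\le C\varepsilon$.

Every $g_\theta$ commutes with $\Sigma^\alpha$. Equations (S1), (S8) and (S9) therefore show that every level-$k$ letter satisfies

$$\|[F_k(\theta),\tilde\Sigma^\alpha]\|\le Cp_k\eta_k. \tag{S10}$$

### Proof of Theorems 1 and 2

Take $F_k(0)$ for the class containing $K_2$. By construction, $F_{k+1}(0)$ begins with $F_k(0)$. These schedules thus define a single schedule, which is infinite for $L=\infty$ and has duration $T_{k_*}$ otherwise.

Any initial stretch $[0,t]$ consists of at most $\kappa_l^{184}$ complete letters of each level $l$, followed by part of a level-1 letter. If $t$ is a multiple of $T_k$, only complete letters of levels $l\ge k$ are needed.

The norm of a commutator with a product of unitaries is at most the sum of the individual commutator norms. By Eq. (S10), the complete letters of levels $l\ge k$ change $\tilde\Sigma^\alpha$ by at most

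$$C\sum_{l\ge k}\kappa_l^{187}\eta_l\le C'\kappa_k^{187}\eta_k\le C''\varepsilon\,T_k^{-1/50}. \tag{S11}$$

The last step uses Eq. (S7) and $T_k\le T_1\prod_{l<k}\kappa_l^{184}$. Since $184/50<4$, the leftover power of $\prod_{l<k}\kappa_l$ absorbs the factor $\kappa_k^{187}$. This proves Theorem 2.

An unfinished level-1 letter changes $\Sigma^\alpha$, and hence $\tilde\Sigma^\alpha$, by at most $C\varepsilon$. Combining this with Eq. (S11) at $k=1$ and with $\|\tilde\Sigma^\alpha-\Sigma^\alpha\|\le C\varepsilon$ proves the bound in Eq. (3) throughout the schedule.

It remains to estimate the duration for finite $L$. By the definition of $k_*$ we have $\sum_{l\le k_*}\delta_l>1/4$, while $\sum_l\kappa_l^{-2}\le1/8$. Therefore

$$\sum_{l\le k_*}\ln\kappa_l>L/1600 .$$

Since $k_*\ge2$, omitting the last summand leaves at least a third of this sum. Equation (S3) gives $b_l\ge\kappa_l^{60}$, so

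$$T_{k_*}\ge\prod_{l<k_*}\kappa_l^{60}\ge e^{L/80}.$$

This proves Theorem 1. ∎

### Proof of Theorem 3

Assign $\Sigma^x$ to the $K$ type and $\Sigma^z$ to the $X$ type, both at position 1, and make them partners in Eq. (2).

The proof of Lemma 1 shows that the only non-identity finite strings commuting with all bulk controls are the $\Sigma^\alpha$. Each of these anticommutes with one of the two new controls. Lemma 1 therefore holds for every non-identity finite string.

That lemma is the only use of symmetry. Sections A–C and Eqs. (S7)–(S9) remain valid when terms are allowed to be non-symmetric.

Take the level-$k$ letter with angle $\theta$ on $\Sigma^\alpha$ and zero on all other members of its class. Apply Eq. (S8) to

$$O=e^{i\theta\Sigma^\alpha}\Sigma^\beta e^{-i\theta\Sigma^\alpha}.$$

This gives Eq. (5) for the operators $\Sigma_k^\alpha,\Sigma_k^\beta$, with error $4\eta_k$. By Eq. (S9), replacing them with $\tilde\Sigma^\alpha,\tilde\Sigma^\beta$ adds at most $Cp_k\eta_k$. The last inequality in Eq. (S11) bounds the total by $C\varepsilon\,T_k^{-1/50}$. ∎
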